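\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fpmod}{\operatorname{mod}}
\newcommand{\ul}{\underline}

\begin{document}

\begin{center}
{\Large\bf From extension groups to cokernels\\
-- a short proof that cluster tilting quotients are abelian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Koenig and Zhu proved that factoring out a tilting (that is, maximal
$1$-orthogonal) subcategory $\T$ turns a triangulated category into an
abelian one. We derive this theorem, in full generality, from the long exact
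sequences of triangles. Every representable functor on the quotient is the
kernel of a map $\Ext^1(-,T_1)\to\Ext^1(-,T_0)$ with $T_0,T_1\in\T$, so
cokernels can be recognised on extension groups.
\end{abstract}

\section{Introduction}

A triangle provides a morphism with a weak cokernel, but hardly ever with a
cokernel. Cluster tilting theory has shown that a suitable ideal quotient
repairs this defect. Buan, Marsh and Reiten \cite{BMR} obtained module
categories as quotients of cluster categories, and Keller and Reiten
\cite{KR} did the same for categories of Calabi--Yau dimension two. Koenig and
Zhu \cite[Theorem 3.3]{KZ} proved the general statement: if $\T$ is a tilting
subcategory of an arbitrary triangulated category $\HH$, then $\A=\HH/\T$ is
abelian.

The proofs known to us are of three kinds. The original one first
characterises the morphisms that become epimorphisms, and then verifies the
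existence and the uniqueness of factorisations by chasing morphisms of
triangles. Direct verifications of this kind have been extended by Nakaoka
\cite{N} and by Buan and Marsh \cite{BM}. A second approach, taken by Zhou and
Zhu \cite{ZZ} in the setting of $(n+2)$-angulated categories, equips $\A$ with
one-sided triangulations and observes that their shift functors vanish. The
third one, due to Keller and Reiten \cite[Proposition 2.1]{KR} (see also Iyama
and Yoshino \cite[Section 6]{IY}), is the shortest in print. It shows that a
restricted Yoneda functor $\A\to\fpmod(\T[-1])$ is faithful, full and dense.
It then appeals to the theorem of Auslander and Freyd \cite{A,F} that the
finitely presented modules over a category with weak kernels form an abelian
category.

The proof given here rests on one exact sequence. For each object $W$ there
are $T_0,T_1\in\T$ such that
\[
0\longrightarrow \A(-,W)\longrightarrow \Ext^1(-,T_1)\longrightarrow
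\Ext^1(-,T_0)
\]
is exact. Being a cokernel means inducing a left exact sequence under every
$\A(-,W)$, and left exactness passes to kernels. So only the functors
$\Ext^1(-,T)$ need to be tested, and these are already exact on triangles.
Both the existence of cokernels and the fact that epimorphisms are cokernels
follow at once. From the proof of Keller and Reiten we keep the approximation
triangle and the few lines that give faithfulness. Fullness, density, the
functor category and the theorem of Auslander and Freyd are not needed.
Neither is a preliminary description of epimorphisms, a structure on $\A$
beyond its additive one, or the octahedral axiom. We never construct a
morphism of triangles.

The ingredients are known. The approximation triangle is in \cite{KR,KZ}. Once
$\A$ is known to be abelian, the sequence above expresses the injective
copresentation found in those papers; compare also \cite[Section 3]{KR}.
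Nakaoka \cite{N} uses the identity (\ref{ext}) below, and tests equality of
morphisms to $W$ by composing with $W\to T_1[1]$. Adding a left approximation
to a morphism is a standard device for stable categories \cite{H,BeM}, and it
is applied to the present problem in \cite{ZZ}. Our contribution is to put the
exact sequence first and to obtain the axioms of an abelian category from it.
We have not seen this argument elsewhere.
\bigskip

Section 2 fixes notation and proves the criterion for cokernels, Theorem
\ref{criterion}.

Section 3 deduces the theorem of Koenig and Zhu, Theorem \ref{main}, with
explicit kernels and cokernels. This completes the proof.

Section 4 recovers the description of $\A$ as a Gorenstein category of
modules.

\section{Morphisms in the quotient and extension groups}

\subsection{Conventions}

Let $\HH$ be a triangulated category with shift $[1]$. We write $\HH(X,Y)$ for
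its morphism groups and put $\Ext^1(X,Y)=\HH(X,Y[1])$. Let $\T$ be a full
additive subcategory. The additive category $\A=\HH/\T$ has the objects of
$\HH$, and $\A(X,Y)$ is $\HH(X,Y)$ modulo the morphisms that factor through an
object of $\T$. The class of $f$ is written $\ul f$. We impose no linearity,
finiteness or idempotent splitting conditions on $\HH$.

Throughout, $\T$ is {\em rigid}, meaning $\Ext^1(\T,\T)=0$. Then no non-zero
morphism $X\to T[1]$ with $T\in\T$ factors through $\T$, so
\begin{equation}\label{ext}
\A(X,T[1])=\Ext^1(X,T)\qquad (X\in\HH,\ T\in\T).
\end{equation}
A {\em $\T$-resolution} of an object $W$ is a triangle
\[
T_0\longrightarrow W\xrightarrow{\ w\ }T_1[1]\xrightarrow{\ d\ }T_0[1]
\qquad\text{with } T_0,T_1\in\T .
\]

\subsection{How to recognise a cokernel}

\begin{lem}\label{formula}
A $\T$-resolution of $W$ induces an exact sequence, natural in $X$,
\[
0\longrightarrow\A(X,W)\xrightarrow{\ w_*\ }\Ext^1(X,T_1)
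\xrightarrow{\ d_*\ }\Ext^1(X,T_0).
\]
\end{lem}

\begin{proof}
The sequence
$\HH(X,T_0)\to\HH(X,W)\xrightarrow{w_*}\Ext^1(X,T_1)\xrightarrow{d_*}
\Ext^1(X,T_0)$
is exact. Thus a morphism killed by $w_*$ factors through $T_0\in\T$.
Conversely, a morphism factoring through $\T$ is killed by $w_*$, because
$\Ext^1(\T,T_1)=0$.
\end{proof}

\begin{thm}\label{criterion}
Assume that every object has a $\T$-resolution. Let
$X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$ be a triangle such that
$g^*\colon\Ext^1(Z,T)\to\Ext^1(Y,T)$ is injective for all $T\in\T$. Then
$\ul g$ is a cokernel of $\ul f$.
\end{thm}

\begin{proof}
For any object $W$, a $\T$-resolution gives a commutative diagram
\[
\begin{CD}
0@>>>\A(Z,W)@>g^*>>\A(Y,W)@>f^*>>\A(X,W)\\
@. @VVw_*V @VVw_*V @VVw_*V\\
0@>>>\Ext^1(Z,T_1)@>g^*>>\Ext^1(Y,T_1)@>f^*>>\Ext^1(X,T_1)\\
@. @VVd_*V @VVd_*V @VVd_*V\\
0@>>>\Ext^1(Z,T_0)@>g^*>>\Ext^1(Y,T_0)@>f^*>>\Ext^1(X,T_0).
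\end{CD}
\]
The two lower rows are exact, by the hypothesis and the long exact sequence of
the triangle. By Lemma \ref{formula} the top row is the kernel of the map
between them. Since kernels commute with kernels, the top row is exact. This
is the universal property of a cokernel.
\end{proof}

\section{The abelian structure}

We use the definition of \cite[Definition 3.1]{KZ}, which goes back to Iyama
\cite{I}. A {\em right $\T$-approximation} of $X$ is a morphism $T\to X$ with
$T\in\T$ through which all morphisms from $\T$ to $X$ factor. Left
approximations are defined dually.

\begin{defn}\label{tilting}
A full subcategory $\T$ of $\HH$ is {\em tilting} (or {\em cluster tilting})
if every object has a right and a left $\T$-approximation and
\[
\T=\{X\mid \Ext^1(\T,X)=0\}=\{X\mid\Ext^1(X,\T)=0\}.
\]
\end{defn}

Such a subcategory is additive and rigid. The definition is self-dual: passing
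to $\HH^{\rm op}$, whose shift is $[-1]$, interchanges the two kinds of
approximation and the two arguments of $\Ext^1$.

\begin{lem}\label{resolution}
If $\T$ is tilting, then every object $W$ has a $\T$-resolution.
\end{lem}

\begin{proof}
Complete a right $\T$-approximation of $W$ to a triangle
$T_1\to T_0\to W\to T_1[1]$. For $T\in\T$, the first map in the exact sequence
\[
\HH(T,T_0)\to\HH(T,W)\to\Ext^1(T,T_1)\to\Ext^1(T,T_0)=0
\]
is surjective. Hence $\Ext^1(\T,T_1)=0$, so $T_1\in\T$. Rotate the triangle.
\end{proof}

\begin{thm}[Koenig and Zhu]\label{main}
For every tilting subcategory $\T$ of a triangulated category $\HH$, the
category $\A=\HH/\T$ is abelian.
\end{thm}

\begin{proof}
By duality it suffices to prove two claims. Lemma \ref{resolution} makes
Theorem \ref{criterion} available for both.
\smallskip

{\bf Claim (1).} Every morphism $\ul f\colon X\to Y$ has a cokernel.

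Let $t\colon X\to T'$ be a left $\T$-approximation. As $T'$ is zero in $\A$,
we may replace $f$ by $\binom{f}{t}\colon X\to Y\oplus T'$, and so assume that
every morphism from $X$ to $\T$ factors through $f$. Choose a triangle
$X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$. For $T\in\T$, the first map in
the exact sequence
\[
\HH(Y,T)\to\HH(X,T)\to\Ext^1(Z,T)\xrightarrow{\ g^*\ }\Ext^1(Y,T)
\]
is surjective, so $g^*$ is injective. By Theorem \ref{criterion}, $\ul g$ is a
cokernel of $\ul f$.
\smallskip

{\bf Claim (2).} Every epimorphism $\ul g\colon Y\to Z$ is a cokernel.

Choose a triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$. Since $\ul g$
is an epimorphism, $g^*\colon\A(Z,T[1])\to\A(Y,T[1])$ is injective for
$T\in\T$. By (\ref{ext}) and Theorem \ref{criterion}, $\ul g$ is a cokernel of
$\ul f$.
\end{proof}

Explicitly, the cokernel of $\ul f\colon X\to Y$ is the component $Y\to Z$ in
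a triangle $X\to Y\oplus T'\to Z\to X[1]$, where $X\to T'$ is a left
$\T$-approximation. The kernel is the component $K\to X$ in a triangle
$K\to X\oplus T''\to Y\to K[1]$, where $T''\to Y$ is a right
$\T$-approximation.

The proof uses only that $\T$ is rigid and that $\T$-resolutions exist.
Indeed, a $\T$-resolution of $X[1]$ rotates to a triangle
$T_0[-1]\to X\to T_1\to T_0$. This is a $\T$-resolution of $X$ in
$\HH^{\rm op}$, and $X\to T_1$ is a left $\T$-approximation by rigidity. So
the proof also covers the one-sided definition, which asks only for right
approximations and for $\T=\{X\mid\Ext^1(\T,X)=0\}$.

The relation between triangles and exact sequences comes out as a consequence.
For tilting subcategories, the next statement includes
\cite[Theorem 2.3 and Corollary 3.4]{KZ}.

\begin{cor}\label{induced}
Let $\T$ be tilting and let
$X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be a triangle.
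\begin{enumerate}
\item $\ul g$ is an epimorphism $\iff$ $\ul h=0$ $\iff$ $\ul g$ is a cokernel
of $\ul f$.
\item $\ul f$ is a monomorphism $\iff$ $\ul{h[-1]}=0$ $\iff$ $\ul f$ is a
kernel of $\ul g$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\ul g$ is an epimorphism, then $hg=0$ gives $\ul h=0$. If $\ul h=0$, then
$\Ext^1(h,T)=0$ for $T\in\T$ by (\ref{ext}). Thus $\Ext^1(g,T)$ is injective,
and $\ul g$ is a cokernel of $\ul f$ by Theorem \ref{criterion}. Finally,
cokernels are epimorphisms. The second part is dual.
\end{proof}

\section{Further properties of the quotient}

In this section $\T$ is tilting. The results are those of
\cite[Section 4.1]{KZ} and, in Calabi--Yau dimension two, of
\cite[Proposition 2.1]{KR}. They played no role above.

\begin{prop}\label{injectives}
The objects of $\T[1]$ are injective in $\A$, and every object embeds into one
of them. The objects of $\T[-1]$ are projective, and every object is a
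quotient of one of them.
\end{prop}

\begin{proof}
Let $\ul f\colon X\to Y$ be a monomorphism, and choose a triangle
$V\xrightarrow{e}X\xrightarrow{f}Y\to V[1]$. Then $\ul e=0$. By (\ref{ext}),
every morphism $X\to T[1]$ with $T\in\T$ is killed by $e$, so it factors
through $f$. Hence $T[1]$ is injective. By Lemma \ref{formula} and
(\ref{ext}), a $\T$-resolution of $W$ gives an exact sequence
\begin{equation}\label{copres}
0\longrightarrow W\xrightarrow{\ \ul w\ }T_1[1]\xrightarrow{\ \ul d\ }T_0[1]
\end{equation}
in $\A$. The second assertion is dual.
\end{proof}

\begin{thm}
The category $\A$ is Gorenstein of dimension at most one. That is, it has
enough projectives and injectives, every object has a left approximation by
projectives and a right approximation by injectives, projectives have
injective dimension at most one, and injectives have projective dimension at
most one.
\end{thm}

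\begin{proof}
By Proposition \ref{injectives} there are enough projectives, and they are the
direct summands in $\A$ of objects of $\T[-1]$. Shifting a left
$\T$-approximation of $X[1]$ by $[-1]$ therefore gives a left approximation of
$X$ by projectives. Now take $W=T[-1]$ with $T\in\T$ in (\ref{copres}). The
cone of $d$ is $T$, so $\ul d$ is an epimorphism by Corollary \ref{induced}.
Thus $T[-1]$ and its summands have injective dimension at most one. The
remaining assertions are dual.
\end{proof}

\begin{cor}
The functor $F\colon X\mapsto\HH(-,X)|_{\T[-1]}$ is an equivalence from $\A$
to the category $\fpmod(\T[-1])$ of finitely presented $\T[-1]$-modules.
\end{cor}

\begin{proof}
The dual of (\ref{ext}) gives $FX=\A(-,X)|_{\T[-1]}$. By Proposition
\ref{injectives}, $F$ is exact and every $X$ has a presentation
$P_1\to P_0\to X\to0$ with $P_0,P_1\in\T[-1]$. So $FX$ is finitely presented.
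The map $\A(X,Y)\to\Hom(FX,FY)$ is bijective for $X\in\T[-1]$ by Yoneda's
lemma, and hence for all $X$, since both sides take presentations of $X$ to
left exact sequences. A finitely presented module is the cokernel of $Fp$ for
some morphism $p$ in $\T[-1]$, so it is isomorphic to
$F(\operatorname{Coker}\ul p)$.
\end{proof}

\end{document}
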